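\documentclass[11pt,twoside]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm,cite,times}
\usepackage[colorlinks,citecolor=green,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Ps}{P_\sigma}
\newcommand{\cH}{\mathcal H}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\textbf{The fractional Loewner--Nirenberg problem: a priori estimates, a Wiener criterion and uniqueness}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study complete conformal metrics on $\Sp^n\setminus\Lambda$ with negative prescribed fractional curvature of order $2\sigma\in(0,2)$. If the closed set $\Lambda$ has Assouad dimension less than $(n+2\sigma)/2$, we prove the Loewner--Nirenberg estimate, although it has no local version, and we show that a complete metric exists if and only if $\Lambda$ satisfies a Wiener criterion. For a $k$-dimensional submanifold the condition is $|k-n/2|<\sigma$, and the metric is unique. For $\sigma\le1/2$ we characterize all closed null sets that admit a complete metric whose extension to hyperbolic space is bounded, and we prove that there is only one such metric. Both thresholds, $(n+2\sigma)/2$ and $1/2$, are sharp.
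\end{abstract}

\section{Introduction}

Let $n\ge3$. The theory of conformal metrics with negative scalar curvature rests on the following estimate of Keller, Osserman, Loewner and Nirenberg:
\begin{center}
``\textit{If $u\ge0$ solves $\Delta u=u^{\frac{n+2}{n-2}}$ in $B_r(x)$, then $u(x)\le C(n)\,r^{-\frac{n-2}{2}}$.}''
\end{center}
It produces a largest solution outside every closed set $\Lambda\subset\Sp^n$, and the Loewner--Nirenberg problem asks when the associated metric is complete. For a submanifold of dimension $k$ this happens exactly when $k>(n-2)/2$, by Loewner--Nirenberg \cite{LN}, Aviles \cite{Av} and V\'eron \cite{Ve}, and the complete metric is unique by Mazzeo \cite{Ma}. Labutin \cite{La2} settled the existence question for all closed sets by a Wiener criterion. The same estimate controls solutions of the Nirenberg problem where the prescribed function is negative; see Chen--Li \cite{CL} and Lin \cite{Lin}.

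Du, Jin, Xiong and Yang \cite{DJXY} showed that the fractional Laplacian has no such estimate. Mass coming from far away can leave an extra constant in a blow up limit, and solutions of $(-\Delta)^\sigma u=Ku^p$ can tend to infinity in a ball where $K$ stays between two negative constants. The starting point of the classical theory is therefore missing. In this paper we find out when the estimate can be recovered globally, and we use it to study the fractional Loewner--Nirenberg problem.

Let $\sigma\in(0,1)$ and put
\[
\gamma=\frac{n-2\sigma}{2},\qquad a=\frac{n+2\sigma}{2},\qquad p=\frac{n+2\sigma}{n-2\sigma},\qquad q=\frac{p}{p-1}=\frac{n+2\sigma}{4\sigma}.
\]
The conformal fractional Laplacian of the round sphere $(\Sp^n,g_0)$ is
\[
\Ps v(x)=\frac{\Gamma(a)}{\Gamma(\gamma)}\,v(x)+c_{n,\sigma}\,{\rm P.V.}\int_{\Sp^n}\frac{v(x)-v(y)}{|x-y|^{n+2\sigma}}\,dy,
\]
where $c_{n,\sigma}$ is the constant in the definition of $(-\Delta)^\sigma$; see \cite{CG,JLX}. Throughout the paper, $\Lambda\subset\Sp^n$ is a nonempty closed set of measure zero, $\Omega=\Sp^n\setminus\Lambda$ and $d(x)={\rm dist}(x,\Lambda)$. The function $K\in C^\infty(\Omega)$ satisfies $-K_1\le K\le-K_0$ for two positive constants $K_0,K_1$. We consider distributional solutions of
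\begin{equation}\label{eq:main}
\Ps v=K v^p\quad\mbox{in }\Omega,\qquad v\ge0,\qquad v\in L^1(\Sp^n)\cap C(\Omega).
\end{equation}
Integrability is what is needed to define $\Ps v$. It corresponds to the class $L_\sigma(\R^n)$ of \cite{DJXY}. A nonzero solution is smooth and positive in $\Omega$, and $K$ is the fractional curvature of the metric $v^{2/\gamma}g_0$. We call $v$ \emph{complete} if every curve that leaves all compact subsets of $\Omega$ has infinite length in this metric. The case $K\equiv-1$ is the fractional Loewner--Nirenberg problem.

Let $I=(-\Delta)^{-\sigma}$ and $G=\Ps^{-1}$. Both operators have the kernel $c'|x-y|^{-2\gamma}$, with a constant $c'=c'(n,\sigma)$. For $E\subset\R^n$ let
\[
\Capa(E)=\inf\Big\{\int_{\R^n}f^q:\ f\ge0,\ If\ge1\mbox{ on }E\Big\},
\]
and define $\capa(E)$ for $E\subset\Sp^n$ in the same way with $G$. Let $\pi_x$ be the stereographic projection that sends $x$ to infinity, and set
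\[
W(x)=\Capa(\pi_x\Lambda),\qquad x\in\Omega.
\]
The Assouad dimension $\dim_A\Lambda$ is the infimum of all $k$ for which $\Lambda\cap B_r(x)$ can be covered by $C(r/t)^k$ balls of radius $t$, with one constant $C$ for all $x$ and all $0<t<r$.

\begin{theorem}\label{thm:wiener}
Let $n\ge3$, $\sigma\in(0,1)$ and $\dim_A\Lambda<\frac{n+2\sigma}{2}$. Then \eqref{eq:main} has a largest solution $V$, and
\[
C^{-1}W\le V\le CW\le C^2d^{-\frac{n-2\sigma}{2}}\quad\mbox{in }\Omega,
\]
where $C$ depends only on $n,\sigma,K_0,K_1$ and $\Lambda$. A complete solution exists if and only if
\begin{equation}\label{eq:wiener}
\int_0^1\left(\frac{\capa(\Lambda\cap B_r(\xi))}{r^{(n-2\sigma)/2}}\right)^{\frac{2}{n-2\sigma}}\frac{dr}{r}=\infty\qquad\forall\,\xi\in\Lambda.
\end{equation}
If $\sigma\le1/2$, there is at most one complete solution.
\end{theorem}

For $\sigma=1$, \eqref{eq:wiener} is Labutin's criterion. The upper bound on the dimension has no classical counterpart, and the next theorem shows what happens when it fails. The set $\Lambda$ is called \emph{$k$-regular} if $\cH^k(\Lambda\cap B_r(\xi))$ is comparable to $r^k$ for all $\xi\in\Lambda$ and $0<r\le2$.

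\begin{theorem}\label{thm:regular}
Let $n\ge3$, $\sigma\in(0,1)$, and let $\Lambda$ be $k$-regular with $0\le k<n$. If $n=3$ and $\sigma>1/2$, assume also that $\Lambda$ is a closed $C^1$ submanifold.
\begin{itemize}
\item[(i)] If $k\le\frac{n-2\sigma}{2}$, the only solution of \eqref{eq:main} is $v\equiv0$.
\item[(ii)] If $\frac{n-2\sigma}{2}<k<\frac{n+2\sigma}{2}$, there is exactly one complete solution. It is comparable to $d^{-\frac{n-2\sigma}{2}}$.
\item[(iii)] If $k\ge\frac{n+2\sigma}{2}$, there is no complete solution, and there is a sequence of solutions that tends to $+\infty$ locally uniformly in $\Omega$.
\end{itemize}
\end{theorem}

So the complement of a closed submanifold carries a complete metric exactly when $n$ is even and $k=n/2$, or when $n$ is odd, $k=(n\pm1)/2$ and $\sigma>1/2$. The blow up in (iii) occurs for one fixed function $K$, such as $K\equiv-1$, and on an open set of full measure. In \cite{DJXY} the prescribed functions vary and are controlled only in a ball.

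To treat arbitrary closed sets, we use the norm
\[
\|v\|_*=\sup_{x,\,r}\ r^{-a}\int_{B_r(x)}v .
\]
It is comparable to the supremum over $|X|<1$ of $\int_{\Sp^n}\big(\frac{1-|X|^2}{|X-y|^2}\big)^av(y)\,dy$. This integral is the eigenfunction on hyperbolic space from which $\Ps v$ is defined in scattering theory \cite{CG}. Thus the condition $\|v\|_*<\infty$ is conformally invariant, and says that this extension is bounded. Let $\mathcal S_*$ be the set of solutions that satisfy it. If $\dim_A\Lambda<a$, we will see that $\mathcal S_*$ contains all solutions.

\begin{theorem}\label{thm:general}
Let $n\ge3$, $\sigma\in(0,1)$, and let $\Lambda$ be any nonempty closed set of measure zero.
\begin{itemize}
\item[(i)] $\mathcal S_*$ has a largest element if and only if $\|W\|_*<\infty$. This element is then comparable to $W$.
\item[(ii)] Condition \eqref{eq:wiener} is necessary for $\mathcal S_*$ to contain a complete solution. Together with $\|W\|_*<\infty$ it is sufficient.
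\item[(iii)] If $\sigma\le1/2$, then $\mathcal S_*$ contains a complete solution if and only if \eqref{eq:wiener} holds and $\|W\|_*<\infty$. It never contains two.
\end{itemize}
\end{theorem}

Our last theorem shows that the restrictions above are needed.

\begin{theorem}\label{thm:examples}
Let $n\ge3$ and $\sigma\in(0,1)$.
\begin{itemize}
\item[(i)] Let $\omega$ be an increasing function with $\omega(0+)=0$. There is a closed set $\Lambda$ with $\dim_A\Lambda=\frac{n+2\sigma}{2}$, $\cH^\omega(\Lambda)=0$ and $\capa(\Lambda)=0$ such that, for every $K$ as above, \eqref{eq:main} has a complete solution.
\item[(ii)] If $\sigma>1/2$, there is a closed set $\Lambda$ with $\dim_A\Lambda=\frac{n-2\sigma}{2}$ such that, for every $K$ as above, \eqref{eq:main} has infinitely many complete solutions.
\end{itemize}
\end{theorem}

By Theorems \ref{thm:regular}(iii) and \ref{thm:examples}(i), both implications of the Wiener criterion fail at $\dim_A\Lambda=a$. In particular a set of Hausdorff dimension zero can carry a complete metric of constant negative fractional curvature, whereas sets of zero capacity are removable for the Laplacian \cite{BP}. We do not have a necessary and sufficient condition when $\dim_A\Lambda\ge a$ and either $\sigma>1/2$ or solutions outside $\mathcal S_*$ are allowed.

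The fractional singular Yamabe problem was introduced by Gonz\'alez--Mazzeo--Sire \cite{GMS}. They proved dimension restrictions for positive curvature, and complete metrics of constant positive curvature were then constructed in \cite{ADGW,ACD}. The Assouad dimension was used in that setting in \cite{AGHW}. For the absorption equation, solutions that blow up at a point, on a smooth boundary or on a smooth hypersurface were studied in \cite{CV,CFQ1,CFQ2,Ab}. As far as we know, Theorem \ref{thm:regular} is new even for smooth submanifolds.

Several ideas below come from the local theory. Capacitary test functions go back to Baras--Pierre \cite{BP}, and two-sided capacitary bounds to Dhersin--Le Gall \cite{DL}, Labutin \cite{La1} and Marcus--V\'eron \cite{MV2}. We follow \cite{La2} in finding a short curve by averaging, and \cite{MV1} in deducing uniqueness from convexity. There are three new ingredients. The first is a sublinear inequality for the mass of a solution, which replaces the local estimate. The second is a capacitary upper bound with sublinear dependence on $\|v\|_*$. Here the fractional Laplacian of a test function does not vanish on $\Lambda$, and the resulting term has to be controlled by a trace inequality. The third is a comparison principle across $\Lambda$. It plays the role of the fine trace of Dynkin--Kuznetsov \cite{DK}, but its proof uses the nonlocal tail.

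We prove the mass estimate in Section \ref{sec:apriori}, the capacitary bounds in Section \ref{sec:capacity}, and the criterion for completeness in Section \ref{sec:wiener}. Section \ref{sec:comparison} contains the comparison principle and the proofs of Theorems \ref{thm:wiener}--\ref{thm:general}. The sets in Theorem \ref{thm:examples} are constructed in Section \ref{sec:examples}.

\section{A priori estimates in the negative region}\label{sec:apriori}

Distances on $\Sp^n$ are chordal, balls are closed, $\Lambda_t=\{d<t\}$, and $\av{w}{x,r}$ is the mean of $w$ over $B_r(x)$. Sums over $r$, $\varrho$ or $t$ run over powers of $2$, not exceeding $2$ when we work on the sphere. The constants in $\lesssim$ and $\asymp$ depend only on $n,\sigma,K_0,K_1$, and on $\Lambda$ when a dimension hypothesis is in force. We often use
\[
a+\gamma=n,\qquad a-\gamma=2\sigma,\qquad a=\gamma p=2\sigma q .
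\]
Let $\pi=\pi_{x_0}$ and $J(z)=2/(1+|z|^2)$. Then $|\pi^{-1}z-\pi^{-1}z'|^2=J(z)J(z')|z-z'|^2$, $|\pi^{-1}z-x_0|^2=2J(z)$, and
\begin{equation}\label{eq:stereo}
(-\Delta)^\sigma u=J^a\,(\Ps v)\circ\pi^{-1}\qquad\mbox{for }u=J^\gamma\, v\circ\pi^{-1}.
\end{equation}
We write $\chi_{x,r}$ for a standard cut-off function that equals $1$ on $B_r(x)$ and is supported in $B_{2r}(x)$. It satisfies
\begin{equation}\label{eq:cutoff}
|\Ps\chi_{x,r}(y)|\lesssim r^n(r+|x-y|)^{-2a}.
\end{equation}

Subsolutions and supersolutions are defined by replacing the equality in \eqref{eq:main} with $\le$ and $\ge$. For continuous functions the distributional and viscosity meanings agree. The following facts are standard for $(-\Delta)^\sigma$, see \cite{Si,FR}, and pass to the sphere by \eqref{eq:stereo}.

\begin{itemize}
\item[(F1)] Let $z\in L^1(\Sp^n)\cap C(\Omega)$, $f\in C(\Omega)$ and $\Ps z\le f$ in $\Omega$. If $z$ attains a positive maximum over $\Omega$ at $y$, then $c_{n,\sigma}\int(z(y)-z(\eta))|y-\eta|^{-2a}d\eta<f(y)$.
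\item[(F2)] The maximum of two subsolutions is a subsolution. If $z\in L^1(\Sp^n)\cap C(\Omega)$ and $\Ps z\le Kz^p$ in $\{z>0\}$, then $z_+$ is a subsolution.
\item[(F3)] A subsolution satisfies $v(y)\lesssim d(y)^{2\sigma}\int v(\eta)(d(y)+|y-\eta|)^{-2a}d\eta$.
\item[(F4)] If $v$ is a subsolution and $B\subset\Omega$ is a ball, there is a subsolution $\tilde v\ge v$ that equals $v$ outside $B$ and solves the equation inside $B$. It lies below every supersolution that lies above $v$. We call $\tilde v$ a \emph{lift} of $v$.
\end{itemize}

\begin{lemma}\label{lem:perron}
Let $\mathcal F$ be a nonempty family of subsolutions that is closed under maxima and lifts and is bounded in $L^1(\Sp^n)$. Then some increasing sequence in $\mathcal F$ converges a.e.\ to a solution $V$, and $v\le V$ for all $v\in\mathcal F$. In particular, there is a solution between any subsolution and any larger supersolution.
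\end{lemma}

\begin{proof}
Choose an increasing sequence $v_j\in\mathcal F$ with $\int v_j\to\sup_{\mathcal F}\int v$, and let $V$ be its limit. Since $\max(v,v_j)\in\mathcal F$, every $v\in\mathcal F$ satisfies $v\le V$ a.e. By (F3), $V$ is locally bounded in $\Omega$. The lifts of $v_j$ in a ball lie between $v_j$ and $V$, so $V$ solves the equation inside the ball. By interior regularity it has a continuous representative. For the last assertion, take all subsolutions below the given supersolution.
\end{proof}

The next estimate uses no bound on the solution other than the finiteness of its integral.

\begin{proposition}\label{prop:mass}
Let $r\le2$ be a power of $2$, and let
\[
D(r)=\sup_x\sum_{t\le r}\big(t^{-\gamma}|B_r(x)\cap\Lambda_t|\big)^{1/q}.
\]
Then every subsolution satisfies $\int_{B_r(x)}v\lesssim r^a+D(r)^q$ for all $x$. Consequently:
\begin{itemize}
\item[(i)] if $\sum_t(t^{-\gamma}|\Lambda_t|)^{1/q}<\infty$, then the subsolutions are bounded in $L^1(\Sp^n)$;
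\item[(ii)] if $\dim_A\Lambda<a$, then $\|v\|_*\lesssim1$ for all subsolutions.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\mathfrak m=\sup_x\int_{B_r(x)}v$, which is finite. Fix $x$. Up to a null set, $B_r(x)$ is the union of $S_r=B_r(x)\cap\{d\ge r\}$ and the sets $S_t=B_r(x)\cap\{t\le d<2t\}$, $t<r$. Take a maximal $t/4$-separated set $\{y_i\}$ in $S_t$ and test the inequality with $\sum_i\chi_{y_i,t/4}$. By \eqref{eq:cutoff},
\[
\int_{S_t}v^p\lesssim\int v(y)\sum_it^n(t+|y-y_i|)^{-2a}\,dy .
\]
The sum is $\lesssim t^{-2\sigma}$ everywhere, and $\lesssim r^n|y-x|^{-2a}$ outside $B_{2r}(x)$. Covering $B_\varrho(x)$ by $C(\varrho/r)^n$ balls of radius $r$, we get
\[
\int_{S_t}v^p\lesssim t^{-2\sigma}\mathfrak m+\sum_{\varrho\ge r}\varrho^{-2\sigma}\mathfrak m\lesssim t^{-2\sigma}\mathfrak m.
\]
Since $2\sigma/p=\gamma/q$, H\"older's inequality gives $\int_{S_t}v\lesssim(t^{-\gamma}|S_t|)^{1/q}\mathfrak m^{1/p}$. Summing in $t$ and taking the supremum in $x$,
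\[
\mathfrak m\lesssim\mathfrak m^{1/p}\big(r^{a/q}+D(r)\big).
\]
This proves the estimate, and (i) is the case $r=2$. If $\dim_A\Lambda<k<a$, then $t^{-\gamma}|B_r(x)\cap\Lambda_t|\lesssim t^{a-k}r^k$. Hence $D(r)\lesssim r^{a/q}$, which gives (ii).
\end{proof}

\section{Capacitary estimates for solutions}\label{sec:capacity}

We use the following properties of the two capacities \cite[Chapter 2 and Section 5.1]{AH}. They are monotone and countably subadditive. For compact sets,
\begin{equation}\label{eq:dual}
\Capa(E)^{1/q}=\sup_\mu\frac{\mu(E)}{\|I\mu\|_{L^p}},\qquad\capa(E)^{1/q}=\sup_\mu\frac{\mu(E)}{\|G\mu\|_{L^p}},
\end{equation}
where $\mu$ runs over the nonzero finite positive measures on $E$, and the infimum defining $\Capa(E)$ may be restricted to $f\in C_c^\infty(\R^n)$ with $If>1$ on $E$. Moreover $\capa(B_r)\lesssim r^\gamma$, and sets of finite $\cH^\gamma$ measure have capacity zero.

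\begin{proposition}\label{prop:upper}
Let $\theta=1-\frac{2\sigma}{nq}\in(0,1)$. Every subsolution with $\|v\|_*<\infty$ satisfies
\[
v\lesssim(1+\|v\|_*)^\theta\,W\quad\mbox{in }\Omega.
\]
\end{proposition}

\begin{proof}
Fix $x_0\in\Omega$, define $u$ by \eqref{eq:stereo}, and put $E=\pi_{x_0}\Lambda$, $A=1+\|v\|_*$ and $L=(-\Delta)^\sigma$. Then $E$ is compact, $Lu+K_0u^p\le0$ in $\R^n\setminus E$, and $|z|^{2\gamma}u(z)\to\ell:=2^\gamma v(x_0)$ as $|z|\to\infty$. We also have
\begin{equation}\label{eq:growth}
\int_{B_r(z)}u\lesssim Ar^a\qquad\forall\,z\in\R^n,\ r>0.
\end{equation}
Indeed, $u\,dz$ corresponds to the measure $J^{-a}v$ on the sphere. This gives \eqref{eq:growth} for $r\le(1+|z|)/4$, since $J$ is then comparable to a constant on the ball. The other balls are handled by summing over dyadic annuli.

Let $\zeta\ge0$ be smooth, equal to $0$ near $E$ and to $1$ outside a compact set. Let $\chi$ be a cut-off function equal to $1$ near the origin, and test with $\zeta-1+\chi(\cdot/R)$. As $R\to\infty$,
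\[
\int u\,L[\chi(\cdot/R)]=\int R^{2\gamma}u(Rz)\,L\chi(z)\,dz\to\ell\int|z|^{-2\gamma}L\chi=\frac{\ell}{c'}.
\]
Therefore
\begin{equation}\label{eq:test}
\frac{\ell}{c'}+K_0\int u^p\zeta\le-\int u\,L\zeta .
\end{equation}

Take $0\le f\in C_c^\infty(\R^n)$ with $h:=If>1$ on $E$. It suffices to show that $\ell\lesssim A^\theta\|f\|_q^q$. Fix a smooth function $\Psi:\R\to[0,1]$ with $\Psi=1$ on $(-\infty,1/2]$ and $\Psi=0$ on $[1,\infty)$, and let $\psi=\Psi(h)$. Fix also $\beta\in(1/2,1)$ with $2\sigma\beta<1$, and an integer $m>2q$. With $M$ the maximal operator, write
\[
X_r=\min(1,r^{2\sigma}Mf),\qquad g_r(x)=r^{2\sigma}\av{f}{x,r},\qquad\Gamma_j(x)=\int\frac{|\psi(x)-\psi(y)|^j}{|x-y|^{2a}}\,dy.
\]
We split $h=h_r+h^r$, where $h^r(x)=c'\int\max(r,|x-z|)^{-2\gamma}f(z)\,dz$. Then
\begin{equation}\label{eq:near}
0\le h_r\lesssim\sum_{\varrho\le r}g_\varrho\lesssim r^{2\sigma}Mf,\qquad h^r(x)\le4^\gamma h^r(y)\quad\mbox{if }|x-y|\le r.
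\end{equation}
Suppose that $|x-y|\le r$ and $\min(h(x),h(y))\le1$. For $\varrho\ge r$ we have $g_\varrho(x)\lesssim h^r(x)\lesssim1$, and so $g_\varrho(x)\lesssim X_\varrho(x)^\beta\le(\varrho/r)^{2\sigma\beta}X_r(x)^\beta$. Differentiating the kernel, we obtain
\begin{equation}\label{eq:far}
|h^r(x)-h^r(y)|\lesssim\sum_{\varrho\ge r}\frac r\varrho\,g_\varrho(x)\lesssim X_r(x)^\beta .
\end{equation}
By symmetry the same bound holds with $X_r(y)$.

\vskip0.1in
{\it Step 1. We have $|L\psi|+\Gamma_2\lesssim Mf$ in $\R^n$.}

This is a version of Hedberg's truncation estimate \cite[Section 3.3]{AH}. Let
\[
Q(x,y)=\big|\psi(y)-\psi(x)-\Psi'(h(x))(h(y)-h(x))\big|+|\psi(y)-\psi(x)|^2.
\]
Since $Lh=f$, it is enough to show that $\int Q(x,y)|x-y|^{-2a}dy\lesssim Mf(x)$. The function $Q$ vanishes unless $\min(h(x),h(y))<1$, and
\[
Q\lesssim\min\big(|h(x)-h(y)|,|h(x)-h(y)|^2\big),\qquad Q\lesssim1+h(y)\mathbf 1_{\{h(x)<1\}}.
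\]
As $\av{h}{x,r}\lesssim h(x)$, the second bound gives $\av{Q(x,\cdot)}{x,r}\lesssim1$. Fix $1<s<\min(2\beta,\frac{n}{2\gamma})$. If $r^{2\sigma}Mf(x)\le1$, the first bound and \eqref{eq:far} give
\[
Q(x,y)\lesssim h_r(x)^s+h_r(y)^s+X_r(x)^{2\beta}\qquad\mbox{for }y\in B_r(x).
\]
Young's convolution inequality shows that $\av{h_r^s}{x,r}\lesssim(r^{2\sigma}Mf(x))^s$. Hence $\av{Q(x,\cdot)}{x,r}\lesssim X_r(x)^s$ for all $r$. Since $s>1$, we have $\sum_rr^{-2\sigma}X_r^s\lesssim Mf$, and Step 1 follows.

\vskip0.1in
{\it Step 2. We have}
\begin{equation}\label{eq:trace}
\sum_rr^{-2\sigma}\int\min(1,h_r)^m\,u\lesssim A\|f\|_q^q\qquad\mbox{\it and}\qquad\int\Gamma_m\,u\lesssim A\|f\|_q^q .
\end{equation}

Since $a=2\sigma q$ and $m\beta>q$, summing two geometric series and using the maximal theorem gives
\begin{equation}\label{eq:geom}
\sum_rr^{-a}\int X_r^{m\beta}\lesssim\int(Mf)^q\lesssim\|f\|_q^q .
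\end{equation}
For $y\in B_\varrho(x)$ we have $\min(1,g_\varrho(x))\lesssim X_\varrho(y)$. Averaging in $y$ and using \eqref{eq:growth},
\[
\alpha_\varrho^m:=\varrho^{-2\sigma}\int\min(1,g_\varrho)^mu\lesssim A\varrho^{-a}\int X_\varrho^m .
\]
Thus $\sum\alpha_\varrho^m\lesssim A\|f\|_q^q$. By \eqref{eq:near} and Minkowski's inequality,
\[
\Big(r^{-2\sigma}\int\min(1,h_r)^mu\Big)^{1/m}\lesssim\sum_{\varrho\le r}(\varrho/r)^{2\sigma/m}\alpha_\varrho .
\]
Young's inequality for sequences now gives the first estimate in \eqref{eq:trace}. Next, \eqref{eq:near} and \eqref{eq:far} imply
\[
|\psi(x)-\psi(y)|\lesssim\min(1,h_r(x))+X_r(y)^\beta\qquad\mbox{for }|x-y|\le r.
\]
We integrate the $m$-th power of the first term in $y$ first, and that of the second term in $x$ first. By \eqref{eq:growth},
\[
\int\Gamma_mu\lesssim\sum_rr^{-2\sigma}\int\min(1,h_r)^mu+A\sum_rr^{-a}\int X_r^{m\beta}\lesssim A\|f\|_q^q .
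\]

\vskip0.1in
{\it Step 3. We have $\int_{\{h\le1/2\}}u^p\lesssim A\|f\|_q^q$.}

By the binomial formula and Step 1,
\[
-L(\psi^m)\le-m\psi^{m-1}L\psi+C\psi^{m-2}\Gamma_2+C\Gamma_m\le C\psi^{m-2}Mf+C\Gamma_m .
\]
Since $(m-2)p\ge m$, we have $Cu\psi^{m-2}Mf\le\frac{K_0}{2}u^p\psi^m+C'(Mf)^q$. The claim follows from \eqref{eq:test} with $\zeta=\psi^m$ and from Step 2.

\vskip0.1in
{\it Step 4. Conclusion.}

Let $\delta\le1$ be a power of $2$, and put $\lambda=4^{\gamma+1}\delta^{-2\gamma}$ and $\zeta=\Psi(\lambda h)$. Step 1 applied to $\lambda f$ gives $|L\zeta|\lesssim\lambda Mf$. So by Step 3,
\[
\int_{\{h\le1/2\}}u\,|L\zeta|\lesssim\lambda A^{1/p}\|f\|_q^q.
\]
If $h(x)>1/2$, then $\zeta(x)=0$ and $|L\zeta(x)|\lesssim\int_{\{h(y)<1/\lambda\}}|x-y|^{-2a}dy$. Suppose that some $y\in B_r(x)$ has $h(y)<1/\lambda$. Then $h^{\delta r}(x)\le\delta^{-2\gamma}h^r(x)\le1/4$ by \eqref{eq:near}, and so $h_{\delta r}(x)>1/4$. Therefore, by \eqref{eq:trace},
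\[
\int_{\{h>1/2\}}u\,|L\zeta|\lesssim\sum_rr^{-2\sigma}\int\min(1,h_{\delta r})^mu\lesssim\delta^{2\sigma}A\|f\|_q^q .
\]
Now \eqref{eq:test} gives $\ell\lesssim(\delta^{-2\gamma}A^{1/p}+\delta^{2\sigma}A)\|f\|_q^q$. We finish by choosing $\delta^n\asymp A^{-1/q}$.
\end{proof}

We turn to lower bounds. For a finite positive measure $\mu$ on $\Lambda$ with $G\mu\in L^p$, set
\[
\phi_\mu=\big(G\mu-K_1G[(G\mu)^p]\big)_+,\qquad G_r\mu(x)=\int(r+|x-y|)^{-2\gamma}d\mu(y).
\]
By (F2), $\phi_\mu$ is a subsolution, and $G\mu\ge\phi_\mu$ is a supersolution. Since $G\mu\gtrsim G_r\mu(x)$ on $B_r(x)$ and $2\sigma=\gamma(p-1)$, we have
\begin{equation}\label{eq:wolff}
\av{G\mu}{x,r}\asymp G_r\mu(x),\qquad\sum_r\big(r^\gamma G_r\mu(x)\big)^{p-1}\lesssim G[(G\mu)^{p-1}](x).
\end{equation}
We call $\mu$ \emph{admissible} if $G[(G\mu)^{p-1}]$ is bounded on $\supp\mu$. Then $r^\gamma G_r\mu$ is bounded on $\supp\mu$ uniformly in $r$, and hence on $\Sp^n$, by comparison with a nearest point of $\supp\mu$. So $\|G\mu\|_*<\infty$.

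\begin{lemma}\label{lem:lower}
For every $x\in\Omega$,
\begin{equation}\label{eq:lower}
\sup\{\phi_\mu(x):\mu\mbox{ is admissible}\}\gtrsim W(x),
\end{equation}
and
\begin{equation}\label{eq:Wcap}
\sup_\varrho\varrho^{-2\gamma}\capa(\Lambda\cap B_\varrho(x))\lesssim W(x)\lesssim\sum_\varrho\varrho^{-2\gamma}\capa(\Lambda\cap B_\varrho(x))\lesssim d(x)^{-\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu$ be a measure on a compact set $E\not\ni x$, and let $\tilde\mu=J^{-\gamma}(\pi_x)_\#\mu$. The identities before \eqref{eq:stereo} give $I\tilde\mu=J^\gamma(G\mu)\circ\pi_x^{-1}$ and, with $c_1=2^{-\gamma}c'$,
\[
G\mu(x)=c_1\tilde\mu(\R^n),\qquad G[(G\mu)^p](x)=c_1\|I\tilde\mu\|_p^p.
\]
Thus by \eqref{eq:dual},
\begin{equation}\label{eq:quot}
\big(c_1\Capa(\pi_xE)\big)^{1/q}=\sup_\mu\frac{G\mu(x)}{\big(G[(G\mu)^p](x)\big)^{1/p}} .
\end{equation}
In particular $W$ is lower semicontinuous.

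Take $E=\Lambda$ and assume $W(x)>0$. If $G\mu\in L^p$, then $\int G[(G\mu)^{p-1}]d\mu=\|G\mu\|_p^p<\infty$. So the restrictions of $\mu$ to the closed sets $\{G[(G\mu)^{p-1}]\le N\}$ are admissible and increase to $\mu$. We may therefore take an admissible $\mu$ that nearly attains \eqref{eq:quot}. After multiplying it by a constant, $G\mu(x)=G[(G\mu)^p](x)\gtrsim W(x)$. Then $\phi_{t\mu}(x)\ge(t-K_1t^p)G\mu(x)$, and a small $t$ gives \eqref{eq:lower}.

Now let $E\subset\{\varrho/2\le|y-x|\le\varrho\}$ and $\mathcal A=\{\varrho/4\le|y-x|\le2\varrho\}$. On $\mathcal A$ we have $G\mu\gtrsim\varrho^{-2\gamma}\mu(E)$, and outside $\mathcal A$ we have $G\mu(y)\lesssim(\varrho+|y-x|)^{-2\gamma}\mu(E)$. Since $2\gamma p>n$, it follows that
\[
G[(G\mu)^p](x)\asymp\varrho^{-2\gamma}\int_{\mathcal A}(G\mu)^p\asymp\varrho^{-2\gamma}\|G\mu\|_p^p .
\]
By \eqref{eq:dual} and \eqref{eq:quot}, $\Capa(\pi_xE)\asymp\varrho^{-2\gamma}\capa(E)$. Apply this to the pieces $E_t=\Lambda\cap\{t/2\le|y-x|\le t\}$. Subadditivity of $\Capa$ gives the upper bound for $W$. The lower bound follows from
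\[
\capa(\Lambda\cap B_\varrho(x))\le\sum_{t\le\varrho}\capa(E_t)\lesssim\sum_{t\le\varrho}t^{2\gamma}W(x).
\]
The last inequality in \eqref{eq:Wcap} holds because $\capa(B_\varrho)\lesssim\varrho^\gamma$ and the terms with $\varrho<d(x)$ vanish.
\end{proof}

\section{Completeness and the Wiener criterion}\label{sec:wiener}

\begin{proposition}\label{prop:wiener}
Condition \eqref{eq:wiener} holds if and only if $\int W^{1/\gamma}ds=\infty$ along every curve that leaves all compact subsets of $\Omega$.
\end{proposition}

\begin{proof}
Assume \eqref{eq:wiener}. By \eqref{eq:Wcap}, $W\gtrsim\capa(\Lambda)>0$. So we need only consider curves of finite spherical length, and these converge to a point $\xi\in\Lambda$. Such a curve crosses every small annulus $\{r<|y-\xi|<2r\}$, on which $W\gtrsim r^{-2\gamma}\capa(\Lambda\cap B_r(\xi))$. Summing the contributions of the annuli, we obtain a divergent series.

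Now suppose that the integral in \eqref{eq:wiener} converges at $\xi$. Put
\[
\kappa_r=r^{-\gamma}\capa(\Lambda\cap B_{2r}(\xi))+r,\qquad\mathcal A_r=\{r/2\le|y-\xi|\le r\},
\]
so that $\sum_r\kappa_r^{1/\gamma}<\infty$. Choose $f_r\ge0$ with $Gf_r\ge1$ on $\Lambda\cap B_{2r}(\xi)$ and $\int f_r^q\le r^\gamma\kappa_r$. Let $Z_r=\mathcal A_r\cap\{Gf_r>4^{-\gamma}/2\}$. This set contains $\Lambda\cap\mathcal A_r$.

\vskip0.1in
{\it Step 1. Almost every geodesic issuing from $\xi$ misses $Z_r$ for all small $r$.}

Let $\rho=C_1r\kappa_r^{1/\gamma}$. Suppose that $\int_{B_\varrho(y)}f_r^q\le r^\gamma\kappa_r(\varrho/\rho)^{n-1}$ for all $\varrho<\rho$. Since $n-1>\gamma$, H\"older's inequality gives
\[
Gf_r(y)\lesssim\sum_\varrho\Big(\varrho^{-\gamma}\int_{B_\varrho(y)}f_r^q\Big)^{1/q}\lesssim C_1^{-\gamma/q}.
\]
We fix $C_1$ so large that such a point $y$ is not in $Z_r$. By the Vitali covering lemma, $Z_r$ is covered by balls of radii $5\varrho_i$ with $\sum\varrho_i^{n-1}\le\rho^{n-1}$. For small $r$, the directions of the geodesics that meet $Z_r$ therefore have measure $\lesssim\kappa_r^{(n-1)/\gamma}$. These numbers are summable, and Step 1 follows from the Borel--Cantelli lemma.

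\vskip0.1in
{\it Step 2. For $y\in\mathcal A_r\setminus Z_r$,}
\begin{equation}\label{eq:good}
W(y)\lesssim G[f_r^q](y)+\sum_{\varrho\ge r}\varrho^{-\gamma}\kappa_\varrho .
\end{equation}

Let $\varrho\le r$. On $B_\varrho(y)$, the potential of the part of $f_r$ outside $B_{2\varrho}(y)$ is at most $4^\gamma Gf_r(y)\le1/2$. So the potential of $2f_r\mathbf 1_{B_{2\varrho}(y)}$ is at least $1$ on $\Lambda\cap B_\varrho(y)$, and
\[
\capa(\Lambda\cap B_\varrho(y))\le2^q\int_{B_{2\varrho}(y)}f_r^q.
\]
For $\varrho\ge r$ we use $B_\varrho(y)\subset B_{2\varrho}(\xi)$. Then \eqref{eq:good} follows from \eqref{eq:Wcap}.

\vskip0.1in
{\it Step 3. A short geodesic.}

Since $n\ge3$, we have $1/\gamma<n/(2\gamma)$. By Minkowski's inequality if $\gamma\le1$, and by Jensen's inequality otherwise,
\[
r^{1-n}\int_{\mathcal A_r}\big(G[f_r^q]\big)^{1/\gamma}\lesssim r\Big(r^{-2\gamma}\int f_r^q\Big)^{1/\gamma}\le\kappa_r^{1/\gamma}.
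\]
Also,
\[
r\Big(\sum_{\varrho\ge r}\varrho^{-\gamma}\kappa_\varrho\Big)^{1/\gamma}\lesssim\sum_{\varrho\ge r}(r/\varrho)^{1/2}\kappa_\varrho^{1/\gamma}.
\]
Both right hand sides are summable in $r$. By Fubini's theorem and Steps 1 and 2, almost every geodesic issuing from $\xi$ has an initial open segment that lies in $\Omega$ and on which $\int W^{1/\gamma}ds<\infty$.
\end{proof}

\section{A comparison principle and uniqueness}\label{sec:comparison}

The nonlocal tail destroys the local estimate, but it helps in the next proposition. A supersolution with a large mean on a ball acts there as a strong source.

\begin{proposition}\label{prop:comparison}
Let $w$ be a supersolution, and let $\mu$ be a nonzero measure on $\Lambda$ with $G\mu\in L^p$. Suppose that
\begin{equation}\label{eq:hyp}
\limsup_{r\to0}\av{w}{\xi,r}=\infty\quad\forall\,\xi\in\Lambda,\qquad\limsup_{r\to0}\frac{\av{w}{\xi,r}}{G_r\mu(\xi)}=\infty\quad\mbox{for }\mu\mbox{-a.e. }\xi.
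\end{equation}
Then $w\ge\phi_\mu$ in $\Omega$.
\end{proposition}

\begin{proof}
Let $\lambda=\lambda(n,\sigma)$ be a large constant, and let $\varepsilon>0$ be small. By the Besicovitch--Vitali covering theorem, there are finitely many disjoint balls $B_i=B_{r_i}(\xi_i)$ with $\xi_i\in\Lambda$, $r_i<\varepsilon$,
\[
\av{w}{\xi_i,r_i}\ge\lambda G_{r_i}\mu(\xi_i)\qquad\mbox{and}\qquad\mu\Big(\Lambda\setminus\bigcup B_i\Big)<\varepsilon.
\]
Let $\nu=\sum_i\mu(B_i)\rho_i$, where $\rho_i\lesssim r_i^{-n}$ is a smooth probability density supported in $B_i$. For $\eta\in B_i$ we have $G\rho_i(y)\lesssim(r_i+|y-\xi_i|)^{-2\gamma}\lesssim|y-\eta|^{-2\gamma}$. Hence
\begin{equation}\label{eq:nu}
G\nu\lesssim G\mu\quad\mbox{on }\Sp^n,\qquad\nu\lesssim r_i^{-2\sigma}G_{r_i}\mu(\xi_i)\quad\mbox{on }B_i.
\end{equation}
The function $\phi=G\nu-K_1G[(G\nu)^p]$ is smooth on $\Sp^n$. We claim that $\phi\le w$ in $\Omega$.

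Let $N=\max G\nu$ and $\varepsilon'>0$. By the first condition in \eqref{eq:hyp}, compactness and the Vitali lemma, there are finitely many disjoint balls $B_{s_l}(\eta_l)$ with $\eta_l\in\Lambda$, $s_l<\varepsilon'$ and $\av{w}{\eta_l,s_l}\ge\lambda N$, whose triples cover a neighborhood of $\Lambda$. Put
\[
\Theta=N\sum_l\chi_{\eta_l,3s_l},\qquad z=\phi-w-\Theta .
\]
Then $z\le0$ near $\Lambda$. Suppose that $z$ is positive somewhere, so that it attains a positive maximum at some $y\in\Omega$. At this point $w<G\nu$. Moreover $z(y)-z(\eta)\ge(w-G\nu)_+(\eta)$ for all $\eta\in\Omega$, and
\[
\Ps z\le\nu-K_1(G\nu)^p+K_1w^p-\Ps\Theta\quad\mbox{in }\Omega.
\]
So (F1) gives
\begin{equation}\label{eq:contra}
T:=c_{n,\sigma}\int\frac{(w-G\nu)_+(\eta)}{|y-\eta|^{2a}}\,d\eta<\nu(y)+|\Ps\Theta(y)| .
\end{equation}
If $y\in B_i$, we restrict the integral to $B_i$. By \eqref{eq:wolff} and \eqref{eq:nu},
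\[
T\gtrsim(\lambda-C)\,r_i^{-2\sigma}G_{r_i}\mu(\xi_i)\gtrsim(\lambda-C)\,\nu(y).
\]
If $y$ lies in no $B_i$, then $\nu(y)=0$. Restricting the integral to the balls $B_{s_l}(\eta_l)$ instead, and using \eqref{eq:cutoff}, we get
\[
T\gtrsim(\lambda-1)N\sum_ls_l^n(s_l+|y-\eta_l|)^{-2a}\gtrsim(\lambda-1)|\Ps\Theta(y)| .
\]
For large $\lambda$ these bounds contradict \eqref{eq:contra}. Hence $\phi\le w+\Theta$. Since $\Theta$ is supported in $\Lambda_{6\varepsilon'}$, letting $\varepsilon'\to0$ proves the claim.

Finally let $\varepsilon\to0$. Then $\nu\to\mu$ weakly and $\supp\nu\subset\Lambda_\varepsilon$, so $G\nu\to G\mu$ pointwise in $\Omega$. By \eqref{eq:nu} and dominated convergence, $G[(G\nu)^p]\to G[(G\mu)^p]$ in $\Omega$. The proposition follows.
\end{proof}

We will check \eqref{eq:hyp} by means of the conditions
\begin{align}
\sum_r\big(r^\gamma\av{w}{\xi,r}\big)^{1/\gamma}&=\infty\qquad\forall\,\xi\in\Lambda,\label{eq:S1}\\
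\limsup_{r\to0}\,r^{\gamma-\delta}\av{w}{\xi,r}&=\infty\qquad\forall\,\xi\in\Lambda,\ \forall\,\delta>0.\label{eq:S2}
\end{align}
Clearly \eqref{eq:S1} implies \eqref{eq:S2}, and \eqref{eq:S2} implies the first condition in \eqref{eq:hyp}.

\begin{lemma}\label{lem:complete}
Let $w$ be a complete solution. If $\gamma\ge1$, then \eqref{eq:S1} holds. If $\Lambda$ is a closed $C^1$ submanifold, then \eqref{eq:S2} holds.
\end{lemma}

\begin{proof}
Suppose that $\gamma\ge1$ and the series in \eqref{eq:S1} converges at $\xi$. By Jensen's inequality, $\int_\Omega w^{1/\gamma}|y-\xi|^{1-n}dy<\infty$. So there is a geodesic segment from a point of $\Omega$ to $\xi$ such that $w^{1/\gamma}$ is integrable on its intersection with $\Omega$. Following it until it first meets $\Lambda$, we contradict completeness.

Suppose that $\Lambda$ is a submanifold and \eqref{eq:S2} fails at $\xi$. Then $\av{w}{\xi,r}\le Cr^{\delta-\gamma}$ for all $r$ and some $\delta\in(0,\gamma)$. On a short geodesic normal to $\Lambda$ at $\xi$ we have $d(y)\asymp|y-\xi|$, and (F3) gives $w(y)\le C'|y-\xi|^{\delta-\gamma}$. This geodesic has finite length, a contradiction.
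\end{proof}

\begin{lemma}\label{lem:convex}
Let $V$ be a solution, and let $\mathcal W$ be the set of supersolutions satisfying \eqref{eq:S1}, or the set of those satisfying \eqref{eq:S2}. Suppose that there is $\tau>0$ with $w\ge\tau V$ for all $w\in\mathcal W$. Then every $w\in\mathcal W$ with $w\le V$ is equal to $V$.
\end{lemma}

\begin{proof}
Let $\varepsilon=\tau/2$ and $\tilde w=(1+\varepsilon)w-\varepsilon V$. Then $w/2\le\tilde w\le V$. By convexity, $(1+\varepsilon)w^p\le\tilde w^p+\varepsilon V^p$. Since $K<0$, it follows that $\tilde w$ is a supersolution, and so $\tilde w\in\mathcal W$. Moreover $V-\tilde w=(1+\varepsilon)(V-w)$. Repeating this step gives $(1+\varepsilon)^j(V-w)\le V$ for all $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
(i) Suppose that $\|W\|_*<\infty$, and let $\mathcal F$ be the family of subsolutions with $\|v\|_*<\infty$. It is closed under maxima. It is closed under lifts, since a lift changes $v$ by a bounded function. By Proposition \ref{prop:upper},
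\[
\|v\|_*\lesssim(1+\|v\|_*)^\theta\|W\|_*\qquad\forall\,v\in\mathcal F.
\]
Since $\theta<1$, the norms $\|v\|_*$ are bounded on $\mathcal F$. Lemma \ref{lem:perron} gives a solution $V\in\mathcal S_*$ above all members of $\mathcal F$. These include $\phi_\mu$ for every admissible $\mu$. So $V$ is comparable to $W$, by \eqref{eq:lower} and Proposition \ref{prop:upper}.

Conversely, for admissible $\mu$ there is a solution between $\phi_\mu$ and $G\mu$, and it belongs to $\mathcal S_*$. So a largest element $V$ of $\mathcal S_*$ satisfies $V\gtrsim W$, and $\|W\|_*<\infty$.

(ii) A complete solution in $\mathcal S_*$ is bounded by a multiple of $W$, so \eqref{eq:wiener} holds by Proposition \ref{prop:wiener}. If \eqref{eq:wiener} holds and $\|W\|_*<\infty$, then the solution $V$ from (i) is complete by the same proposition.

(iii) Let $\sigma\le1/2$. Then $\gamma\ge1$ and $p-1=2\sigma/\gamma\le1/\gamma$. Let $w$ be any supersolution satisfying \eqref{eq:S1}. Then
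\[
\sum_r\big(r^\gamma\av{w}{\xi,r}\big)^{p-1}=\infty\qquad\forall\,\xi\in\Lambda.
\]
If $\mu$ is admissible, the corresponding series in \eqref{eq:wolff} converges on $\supp\mu$. Hence \eqref{eq:hyp} holds. Proposition \ref{prop:comparison} and \eqref{eq:lower} give $w\gtrsim W$, with a constant independent of $w$.

By Lemma \ref{lem:complete}, this applies to a complete solution $v\in\mathcal S_*$, and so $\|W\|_*<\infty$. Let $V$ be the largest element of $\mathcal S_*$. It is comparable to $W$, so Lemma \ref{lem:convex} shows that $v=V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wiener}]
By Proposition \ref{prop:mass}(ii), $\|v\|_*\lesssim1$ for all subsolutions. Thus $\mathcal S_*$ is the set of all solutions, and by Lemma \ref{lem:perron} it has a largest element $V$, which lies above all subsolutions. The bounds follow from Proposition \ref{prop:upper} and Lemma \ref{lem:lower}, and they show that $\|W\|_*<\infty$. The remaining assertions follow from Theorem \ref{thm:general}.
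\end{proof}

The two thresholds in Theorem \ref{thm:regular} can be seen in a flat example from \cite{GMS}. Write $x=(x',x'')\in\R^{n-k}\times\R^k$. The function $|x'|^{-\gamma}$ is locally integrable exactly when $k<a$, and in that case
\[
(-\Delta)^\sigma|x'|^{-\gamma}=2^{2\sigma}\,\frac{\Gamma(\frac a2)\,\Gamma(\frac{a-k}{2})}{\Gamma(\frac\gamma2)\,\Gamma(\frac{\gamma-k}{2})}\,|x'|^{-\gamma p}\qquad\mbox{for }x'\ne0.
\]
The constant is negative exactly when $k>\gamma$. We will show that for $k>\gamma$ every complete solution is at least as singular as this one.

\begin{proof}[Proof of Theorem \ref{thm:regular}]
A $k$-regular set has Assouad dimension $k$. If $k\le\gamma$, then $\cH^\gamma(\Lambda)<\infty$ and $W\equiv0$, so (i) follows from Theorem \ref{thm:wiener}. From now on let $k>\gamma$.

\vskip0.1in
{\it Step 1. There is $c>0$ such that every supersolution satisfying \eqref{eq:S2} satisfies $w\ge cd^{-\gamma}$.}

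Let $x\in\Omega$ and $r=d(x)$, and let $\xi\in\Lambda$ be a nearest point. Let $\mu$ be the restriction of $r^{\gamma-k}\cH^k$ to $\Lambda\cap B_r(\xi)$. Then $\mu(\Lambda)\asymp r^\gamma$ and
\[
m_\varrho:=\sup_y\mu(B_\varrho(y))\lesssim r^\gamma\min(1,\varrho/r)^k.
\]
We have $\int\mu(B_\varrho(y))^pdy\lesssim m_\varrho^{p-1}\varrho^n\mu(\Lambda)$ and $n/p-2\gamma=-\gamma/q$. Hence
\[
\|G\mu\|_p\lesssim\sum_\varrho\varrho^{-2\gamma}\|\mu(B_\varrho(\cdot))\|_p\lesssim\mu(\Lambda)^{1/p}\sum_\varrho(\varrho^{-\gamma}m_\varrho)^{1/q}\lesssim r^{\gamma/p}.
\]
On $B_{r/2}(x)$ we have $G\mu\asymp r^{-\gamma}$, and so
\[
G[(G\mu)^p](x)\lesssim r^{2\sigma-\gamma p}+r^{-2\gamma}\|G\mu\|_p^p\lesssim r^{-\gamma}.
\]
Thus, for a small $t>0$ independent of $x$, the measure $\mu_x=t\mu$ satisfies
\begin{equation}\label{eq:mux}
\phi_{\mu_x}(x)\ge c\,d(x)^{-\gamma}.
\end{equation}
With $\delta=\min(k-\gamma,\gamma/2)$ we have $G_\varrho\mu_x\le C_x\varrho^{\delta-\gamma}$ for all $\varrho$. So \eqref{eq:S2} implies \eqref{eq:hyp}, and Step 1 follows from Proposition \ref{prop:comparison}.

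Under the assumptions of the theorem, either $\gamma\ge1$ or $\Lambda$ is a submanifold. By Lemma \ref{lem:complete}, every complete solution satisfies \eqref{eq:S2}.

\vskip0.1in
{\it Step 2. The case $k<a$.}

The largest solution $V$ lies above every $\phi_{\mu_x}$. By \eqref{eq:mux} and Theorem \ref{thm:wiener}, $V\asymp d^{-\gamma}$, and so $V$ is complete. By Step 1 and Lemma \ref{lem:convex}, every complete solution equals $V$.

\vskip0.1in
{\it Step 3. The case $k\ge a$.}

Now $|\Lambda_t|\gtrsim t^{n-k}\gtrsim t^\gamma$, so $d^{-\gamma}\notin L^1(\Sp^n)$. By Step 1 there is no complete solution.

By \eqref{eq:mux} and continuity, there are points $x_i$ with $\sup_i\phi_{\mu_{x_i}}\ge\frac c2d^{-\gamma}$ in $\Omega$. Let $v_j$ be a solution between $\max_{i\le j}\phi_{\mu_{x_i}}$ and $\sum_{i\le j}G\mu_{x_i}$. Then $\int v_j\to\infty$. Let $F\subset\Omega$ be compact, and take $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ on $F$. Put $\lambda_j=1+\min_Fv_j$. The function $\lambda_j\chi-v_j$ attains a positive maximum at a point where $v_j<\lambda_j$. Applying (F1) there,
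\[
\int(v_j-\lambda_j)_+\lesssim\lambda_j\|\Ps\chi\|_\infty+\lambda_j^p .
\]
Hence $\lambda_j\to\infty$, which proves (iii).
\end{proof}

\section{Complete metrics outside Cantor sets}\label{sec:examples}

Both examples come from one construction. Let $N_0=1$ and $1\le N_{j+1}/N_j\le2^n$. The integers $n_j=\lfloor n^{-1}\log_2N_j\rfloor$ increase by $0$ or $1$ at each step. Start from the closed unit cube. To pass from generation $j$ to generation $j+1$, divide each cube into $2^n$ equal cubes. Keep all of them if $n_{j+1}>n_j$, and only one of them otherwise. Give equal masses to the cubes of each generation. Transferring the limit set and the limit measure to the sphere, we get a closed set $\Lambda$ and a probability measure $\mu$ on it such that
\begin{equation}\label{eq:cantor}
\mu(B_{2^{-j}}(\xi))\asymp\frac1{N_j},\qquad|B_{2^{-j}}(\xi)\cap\Lambda_{2^{-i}}|\asymp2^{-in}\frac{N_i}{N_j}\qquad\forall\,\xi\in\Lambda,\ i\ge j.
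\end{equation}
The set $\Lambda\cap B_{2^{-j}}(\xi)$ is covered by $CN_i/N_j$ balls of radius $2^{-i}$, and this number cannot be reduced by more than a constant factor.

For part (i) we use a set that looks $a$-dimensional at a sparse sequence of scales and is very small in between. The mass of $d^{-\gamma}$ at the finer scales then acts, through the tail, as a source at all coarser scales.

\begin{proof}[Proof of Theorem \ref{thm:examples}(i)]
We may assume that $\omega(t)\ge t^\gamma$, so that $\cH^\omega(\Lambda)=0$ implies $\capa(\Lambda)=0$. Let $C_0$ be such that the cubes of generation $j$ have diameter at most $C_02^{-j}$ on the sphere. Choose integers $0=s_1<j_1<s_2<j_2<\cdots$, one after the other, so that
\[
2^{as_l}\omega(C_02^{-j_l})\le\frac1l,\qquad s_{l+1}\ge\Big(1+\frac{a(l+1)}{\gamma}\Big)j_l,\qquad2^{-a(s_{l+1}-s_l)}\le(l+1)^{-3q}.
\]
Define
\[
\alpha_j=\sup_{l\ge1}\ l^{-3q}\,2^{-a(j-s_l)_+-\gamma(s_l-j)_+/l},\qquad N_j=2^{aj}\alpha_j .
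\]
Then $N_0=1$ and $2^{-a}\le\alpha_{j+1}/\alpha_j\le2^\gamma$, so the construction applies.

\vskip0.1in
{\it Step 1. $\cH^\omega(\Lambda)=0$ and $\dim_A\Lambda\le a$.}

At $j=j_l$, the terms in the supremum with index at most $l$ are bounded by $2^{-a(j_l-s_l)}$, and the others by $2^{-aj_l}$. Thus $N_{j_l}\le2^{as_l}$, and $N_{j_l}\omega(C_02^{-j_l})\to0$.

From $j$ to $i>j$, the term with index $l$ grows at most by the factor $2^{\gamma\min(i-j,s_l)/l}$. Hence $N_i/N_j\le C_\varepsilon2^{(a+\varepsilon)(i-j)}$ for every $\varepsilon>0$.

\vskip0.1in
{\it Step 2. There is a solution $V$ above all subsolutions.}

By \eqref{eq:cantor}, $2^{j\gamma}|\Lambda_{2^{-j}}|\asymp\alpha_j$. Moreover $\sum_j\alpha_j^{1/q}\lesssim\sum_ll^{-3}\cdot l<\infty$. So Proposition \ref{prop:mass}(i) and Lemma \ref{lem:perron} apply. We also see that $d^{-\gamma}\in L^1(\Sp^n)$.

\vskip0.1in
{\it Step 3. $V\ge cd^{-\gamma}$ for some $c>0$.}

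For $s_l\le j<s_{l+1}$ we have $\alpha_j\le l^{-3q}$, while $\sum_{i\ge j}\alpha_i\ge\sum_{l'>l}l'^{-3q}\gtrsim l^{1-3q}$. By \eqref{eq:cantor}, with $r=2^{-j}$,
\begin{equation}\label{eq:heavy}
r^{-a}\int_{B_r(\xi)}d^{-\gamma}\gtrsim\frac1{\alpha_j}\sum_{i\ge j}\alpha_i\to\infty\qquad\mbox{as }j\to\infty,
\end{equation}
uniformly in $\xi\in\Lambda$. Let $\tilde d\in C^\infty(\Omega)$ be a regularized distance, with $\tilde d\asymp d$ and $|\nabla^i\tilde d|\lesssim d^{1-i}$ for $i=1,2$. Put $v_0=\tilde d^{-\gamma}$. Let $y\in\Omega$ and $t=d(y)$, and let $\xi\in\Lambda$ be a nearest point. We use Taylor's formula in $B_{t/2}(y)$, and outside this ball we keep only the negative contribution of $B_{t/2}(\xi)$. This gives
\[
\Ps v_0(y)\le Ct^{-a}-ct^{-2a}\int_{B_{t/2}(\xi)}d^{-\gamma}.
\]
Since $v_0(y)^p\asymp t^{-a}$, it follows from \eqref{eq:heavy} that $\Ps v_0\le-K_1v_0^p$ near $\Lambda$. By (F2), $(v_0-N)_+$ is a subsolution for a large constant $N$. So $V\ge(v_0-N)_+$. As $V$ is positive and continuous in $\Omega$, Step 3 follows.

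\vskip0.1in
Thus $V$ is complete. Since $\capa(\Lambda)=0$, Theorem \ref{thm:wiener} shows that $\dim_A\Lambda$ cannot be less than $a$.
\end{proof}

For part (ii) we use the gap between the exponents $1/\gamma$ and $p-1$. When $\sigma>1/2$, a potential $G\mu$ can be complete and still belong to $L^p$.

\begin{proof}[Proof of Theorem \ref{thm:examples}(ii)]
Take $N_j=2^{\gamma j}(j+1)^\gamma$. Then $\dim_A\Lambda=\gamma$. With $\mathsf l(r)=\log(8/r)$, we have $\mu(B_r(\xi))\asymp r^\gamma\mathsf l(r)^{-\gamma}$ for $\xi\in\Lambda$. Summing over dyadic annuli,
\[
G\mu\asymp\big(d\,\mathsf l(d)\big)^{-\gamma}\quad\mbox{in }\Omega .
\]
By \eqref{eq:cantor} and $2\sigma>1$, for $\xi\in\Lambda$,
\[
\int_{B_\varrho(\xi)}(G\mu)^p\lesssim\sum_{t\le\varrho}\frac{t^n\mu(B_\varrho(\xi))}{t^\gamma\mathsf l(t)^{-\gamma}}\big(t\,\mathsf l(t)\big)^{-a}=\mu(B_\varrho(\xi))\sum_{t\le\varrho}\mathsf l(t)^{-2\sigma}\lesssim\mu(B_\varrho(\xi)).
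\]
Let $y\in\Omega$, and let $\xi\in\Lambda$ be a nearest point. Treating $B_{d(y)/2}(y)$ separately, we get
\[
G[(G\mu)^p](y)\lesssim d(y)^{2\sigma}G\mu(y)^p+\sum_{\varrho\ge d(y)}\varrho^{-2\gamma}\mu(B_\varrho(\xi))\lesssim G\mu(y).
\]
Hence $\phi_{t\mu}\ge\frac t2G\mu$ for all $0<t\le t_0$, if $t_0$ is small. By Lemma \ref{lem:perron} there are solutions $v_t$ with
\[
\tfrac t2\,G\mu\le v_t\le t\,G\mu .
\]
They are complete, because $d$ is $1$-Lipschitz and $\int_0^1\frac{ds}{s\,\mathsf l(s)}=\infty$. The values $t=3^{-j}t_0$ give distinct solutions.
\end{proof}

\end{document}
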